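# A linear exponent for fixed-parameter Directed Steiner Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldmann and Marx showed that the fixed-parameter tractable cases of Directed Steiner Network are the demand patterns equivalent to a caterpillar of length λ with δ extra edges. Their algorithm has exponent O((1+λ)(λ+δ)), and they conjectured that minimal solutions have treewidth O(λ+δ). We prove this conjecture and solve the problem in time $3^k n^{O(\lambda+\delta)}$ by reducing it to one instance of Directed Steiner Tree. Both results hold for a finer, polynomial-time computable parameter κ, which can be quadratically smaller than λ+δ. For every pattern of bounded density or bounded height, the largest treewidth of a minimal solution is Θ(κ).

## 1. Introduction

A *pattern* is a digraph $H$ on $k\ge2$ *terminals*, without loops or isolated vertices. Its edges $e=s_et_e$ are *demands*. A *solution* of $H$ is a digraph containing an $s_e\to t_e$ path for every demand $e$. It is *minimal* if no proper subgraph is a solution. Let $w(H)$ be the largest undirected treewidth of a minimal solution of $H$.

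In Directed Steiner Network (DSN), we are given $H$ and an $n$-vertex digraph $G$ with nonnegative edge costs, and we seek a cheapest solution contained in $G$. Directed Steiner Tree (DST) is the case where $H$ is an out-star.

Write $u\le v$ if $u$ reaches $v$ in $H$. Patterns with the same relation $\le$ are *equivalent*, and they have the same solutions. A *caterpillar* consists of a directed path, its *spine*, and disjoint stars rooted at the spine vertices, either all out-stars or all in-stars. The class $\mathcal C^*_{\lambda,\delta}$ consists of the patterns equivalent to a caterpillar with at most λ spine vertices plus at most δ further edges.

### Previous results

Feldmann and Marx [7] proved the following for every recursively enumerable class $\mathcal H$ of patterns. If $\mathcal H\subseteq\mathcal C^*_{\lambda,\delta}$, then DSN on $\mathcal H$ can be solved in time

$$2^{O(k+\tau\omega\log\omega)}\,n^{O(\omega)},\qquad \omega=(1+\lambda)(\lambda+\delta),$$

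where τ is the vertex cover number of the pattern. If there are no such λ and δ, the problem is W[1]-hard with parameter $k$. Their algorithm rests on the bound $w(H)\le7\omega$. They conjectured that $w(H)=O(\lambda+\delta)$ [7, Section 3].

Earlier, Feldman and Ruhl [6] solved DSN in time $n^{O(|E(H)|)}$, and Suchý [14] solved $q$-Root Steiner Tree in time $2^{O(k)}n^{O(q)}$. Later work gave smaller exponents for planar and bounded-genus inputs [3, 5, 8]. For general inputs, I know of no improvement of the above theorem and no proof of the conjecture.

### A finer parameter

A pattern is *reduced* if it consists of a directed cycle on each nontrivial strong component and exactly one demand for each covering pair in the order of strong components. In a reduced pattern, each demand $e$ is the only $s_e\to t_e$ path. An equivalent reduced pattern $H^\circ$ can be computed in polynomial time [1].

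Let $L_H$ be the set of demands whose head is a sink of $H$, and let $K_H=E(H)\setminus L_H$. Let $\Gamma_H$ be the undirected graph on $L_H$ in which two demands are adjacent if their tails are incomparable under $\le$. Let $d_H$ be its degeneracy, that is, the largest minimum degree of a subgraph (0 if $L_H$ is empty). Put

$$\kappa^+(H)=1+|K_H|+d_H .$$

Define $\kappa(H)$ as the smaller of the values of $\kappa^+$ on $H^\circ$ and on the reverse of $H^\circ$. It is computable in polynomial time.

### New results

**Theorem 1.**

(a) If $H\in\mathcal C^*_{\lambda,\delta}$, then $w(H)\le20(\lambda+\delta)$ and $\kappa(H)\le\lambda+2\delta$.

(b) Every pattern satisfies $w(H)\le360\,\kappa(H)$.

**Theorem 2.** In time $n^{O(\kappa(H))}$, a DSN instance $(G,H)$ can be transformed into a DST instance with the same optimum and at most $k$ terminals besides the root. Every edge cost in the new instance is zero or an edge cost of $G$. Every solution of the new instance yields a solution of $(G,H)$ of no greater cost.

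DST on $\nu$ vertices can be solved in time $3^k\nu^{O(1)}$, and in time $2^k(\nu W)^{O(1)}$ for integer costs at most $W$. These are the directed versions of the algorithms in [4] and [2, 13]; see [7, 8]. We obtain the following strengthening of the main theorem of [7].

**Corollary 3.** DSN can be solved in time $3^kn^{O(\kappa(H))}$, and in time $2^kn^{O(\kappa(H))}$ for polynomially bounded integer costs. In particular, on $\mathcal C^*_{\lambda,\delta}$ it can be solved in time

$$3^k\,n^{O(\lambda+\delta)}.$$

On every recursively enumerable class with unbounded κ, it is W[1]-hard.

The last sentence follows from Theorem 1(a) and the hardness theorem of [7]. Thus the quadratic exponent becomes linear, and the factor $2^{O(\tau\omega\log\omega)}$ disappears.

The parameter κ goes beyond the conjecture. Take $x$ layers $\{u_i,u_i'\}$ with all four demands from each layer to the next, and give each of these $2x$ vertices demands to $x$ private sinks. Then $\kappa\le5x$. Every equivalent pattern contains all these demands. A spine contains at most one vertex per layer, and a vertex off the spine meets at most one caterpillar edge. Hence $\delta\ge x(x-1)$.

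The *density* $\alpha(H)$ is the least positive integer α such that every subgraph $H'$ has at most $\alpha|V(H')|$ edges. The *height* $h(H)$ is the largest number of strong components met by a path in $H$.

**Theorem 4.** There is an absolute constant $\varepsilon>0$ with the following property. Let $\beta=\min\{\alpha(H),\,h(H)^2,\,\sqrt{\kappa(H)}\}$. Every graph with at most $\varepsilon\kappa(H)/\beta$ edges and no isolated vertices is a minor of some minimal solution of $H$.

Bounded-degree expanders have treewidth linear in their number of edges [9], so $w(H)=\Omega(\kappa(H)/\beta)$. Consequently **$w(H)=\Theta(\kappa(H))$ for every pattern of bounded density or bounded height**. This includes all planar patterns, all bounded-degree patterns, and all patterns whose demands go from sources to sinks.

Such minors also transfer computational hardness. For a graph $Q$, let CSP($Q$) be the binary constraint satisfaction problem with constraint graph $Q$.

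**Proposition 5.** Fix $H$ and a minor $Q$ of a minimal solution of $H$. If DSN with pattern $H$ and costs in $\{0,1\}$ can be solved in time $O(n^\gamma)$, where $\gamma\ge2$, then CSP($Q$) with domain size $q$ can be solved in time $O(q^\gamma)$.

**Scope.** Known reductions limit further improvement of Corollary 3. A running time $f(k)n^{o(\lambda+\delta)}$ would solve $k$-Clique in time $f'(k)n^{o(k)}$ [3]. Replacing $3^k$ by $2^{o(k)}$, with an effective $o(k)$, would imply FPT = W[1] [10, 11]. Nothing here assumes the Exponential Time Hypothesis, whose refutation has recently been reported (see [10, 11]).

For patterns of both large density and large height, our bounds leave a gap: in general they give only $\Omega(\sqrt\kappa)\le w\le O(\kappa)$. Constants have not been optimised.

**Method.** We divide a minimal solution into levels according to the last terminal, in a suitable order, that reaches each vertex. Only a few demands matter at each level. This lets us list the edges of the solution, apart from pendant trees, while remembering only a few reachability facts. Sets of such facts are the vertices of the DST instance.

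Reversing all edges preserves $w$, κ and the optimum. We use this symmetry throughout.

## 2. Schemes

A *scheme* for $H$ consists of a partition $E(H)=K\cup L$ and an ordering $r_1,\dots,r_a$ of the non-sinks of $H$. Write $u\le_Kv$ if $u$ reaches $v$ using only demands in $K$.

A demand $r_it\in L$ is *open at $j$* if $i\le j$ and $r_i\not\le_Kr_{j'}$ for some $j'\ge j$. The *width* of the scheme is the least integer $p\ge1$ such that, for every $j$,

$$|K|+\#\{\text{demands open at }j\}\le p.$$

**Lemma 6.** Let $H\in\mathcal C^*_{\lambda,\delta}$. Up to equivalence and reversal, $H$ has a scheme of width at most $\lambda+\delta$. Moreover, $\kappa(H)\le\lambda+2\delta$.

*Proof.* Every pattern has at least $|C|$ demands inside each nontrivial strong component $C$, and at least one demand for each covering pair of components. Equivalent patterns have the same sinks. Hence $|K_{H^\circ}|\le|K_H|$, and $\Gamma_{H^\circ}$ is isomorphic to a subgraph of $\Gamma_H$. So $\kappa^+(H^\circ)\le\kappa^+(H)$. This also shows that κ does not depend on the choice of $H^\circ$.

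We may therefore assume that $H$ is a caterpillar of out-stars plus a set $E_0$ of at most δ edges. Let $L$ consist of the star edges and $K$ of the other demands. Order the non-sinks with the spine vertices last, in spine order. No demand is ever open, so the width is at most $\lambda+\delta$.

If the spine is empty, then $\kappa^+(H)\le1+\delta\le2\delta$. Otherwise, $K_H\setminus E_0$ consists of at most $\lambda-1$ spine edges and at most δ star edges, since the head of each such star edge is a tail of $E_0$. All caterpillar edges have their tails on the spine, so $E_0\cap L_H$ is a vertex cover of $\Gamma_H$. Thus

$$\kappa^+(H)\le1+(\lambda-1)+\delta+|E_0\cap K_H|+|E_0\cap L_H|\le\lambda+2\delta.\qquad∎$$

**Lemma 7.** A scheme for $H$ with $K=K_H$, $L=L_H$ and width at most $18\kappa^+(H)$ can be computed in polynomial time.

*Proof.* Put $d=d_H$. On non-sinks, $\le_K$ agrees with $\le$. Let $L_u=\{e\in L:s_e\le u\}$. List first the non-sinks that are not tails of $L$, and then the tails $u$ of $L$ by nondecreasing $|L_u|$.

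Suppose $u$ and $u'$ are tails of $L$, and $u$ is listed no later than $u'$. Then:

1. If $u$ and $u'$ are comparable, then $u\le u'$. Otherwise we would have $L_{u'}\subsetneq L_u$.
2. We have $|L_u\setminus L_{u'}|\le d$. Indeed, $L_u\setminus L_{u'}$ and $L_{u'}\setminus L_u$ are completely joined in $\Gamma_H$, and the second set is at least as large as the first.

Let $A\ne\emptyset$ be the set of demands open at $j$. The graph $\Gamma_H[A]$ has at most $d|A|$ edges. So the set $A'$ of its vertices of degree at most $4d$ has size at least $|A|/2$.

Let $e,f\in A'$ have the earliest and the latest tail, respectively. Choose $j'\ge j$ with $s_e\not\le r_{j'}$. By (1), every $g\in A'$ adjacent to neither $e$ nor $f$ satisfies $s_e\le s_g\le s_f$. Such a $g$ lies in $L_{s_f}\setminus L_{r_{j'}}$. As $s_f$ is listed no later than $r_{j'}$, (2) gives $|A|/2-8d\le d$. Hence $|A|\le18d$. ∎

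## 3. The structure of minimal solutions

Given an ordering $e_1,\dots,e_m$ of the edges of a digraph, the *bag* $B_i$ is the set of vertices incident both with one of $e_1,\dots,e_i$ and with one of $e_i,\dots,e_m$. The bags form a path decomposition of the digraph without its isolated vertices.

### Strong components

The acyclicity argument and the cut count in the next proof are from [7, Section 2]. We additionally need an edge ordering that grows outward from the root.

**Lemma 8.** Let $C$ be strongly connected and let $\rho\in X\subseteq V(C)$. Suppose no proper strongly connected subgraph of $C$ contains $X$. Then $C$ contains an in-tree $I$ and an out-tree $O$, both rooted at ρ and containing $X$, and has an edge ordering such that:

(i) the tail of each edge is ρ or the head of an earlier edge;

(ii) the edges of each directed path in $O$ occur in their order along the path;

(iii) every bag has size at most $5|X|$.

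*Proof.* Put $x=|X|-1$. If $x=0$, then $C$ is a single vertex, so assume $x\ge1$.

Let $I$ be a minimal in-tree rooted at ρ that contains $X$. It has at most $x$ leaves and at most $x$ vertices of in-degree at least two. Let $O$ be a minimal out-tree rooted at ρ that contains $X$ and these branching vertices. It has at most $2x$ leaves. The leaves of each tree lie in the other tree, so $I\cup O$ is strongly connected. Hence $C=I\cup O$.

Reverse the edges of $E(I)\setminus E(O)$. We claim that the result is acyclic. Suppose it has a cycle. The cycle contains a reversed edge, so it meets $I$. Among its vertices in $I$, choose $v$ of least depth in $I$. Going backward along the cycle from $v$, let $u'u$ be the first reversed edge. Then $uu'\in E(I)\setminus E(O)$, and $O$ contains a possibly trivial $u\to v$ path.

The path from $v$ to ρ in $I$ avoids $uu'$, since otherwise $u'$ would have smaller depth than $v$. So $u$ reaches ρ in $C-uu'$, and hence so does all of $X$. Since $O$ is intact, $X$ lies in one strong component of $C-uu'$. This contradicts minimality and proves the claim.

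The vertex ρ is a source of this acyclic digraph. Take a topological order starting with ρ. In $C$, the edges of $O$ go forward in this order and all other edges go backward.

Cut the order into a nonempty prefix and a suffix $Z$. At most $2x$ forward edges cross the cut, since $O$ is a union of at most $2x$ directed paths. Each component of $I[Z]$ is left by exactly one edge of $I$, and it contains a leaf of $I$ or the head of a crossing forward edge. So at most $3x$ backward edges cross. In total, at most $5x$ edges cross the cut.

Every vertex outside $O$ has in-degree and out-degree one. Thus $E(I)\setminus E(O)$ splits into directed paths, called *ears*, with their ends in $O$ and their inner vertices outside $O$. At most one ear starts at each vertex, and none starts at ρ.

For each $y\in V(O)\setminus\{\rho\}$ in topological order, list the edge of $O$ entering $y$. Then list the edges of the ear starting at $y$, if there is one, in their order along the ear. Properties (i) and (ii) hold.

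Suppose $e_i$ is listed in the round of $y$, and let $z\in B_i$ be neither $y$ nor an end of $e_i$. Then $z\in V(O)$, because the two edges at an inner vertex of an ear are consecutive in the list. Also $z$ precedes $y$. An edge at $z$ listed after $e_i$ is either an edge of $O$ from $z$ to a vertex after $y$, or the last edge of an ear starting at $y$ or later. This edge or ear crosses the cut just before $y$. Different vertices $z$ give different crossing edges, so $|B_i|\le5x+3\le5|X|$. ∎

### Levels and the core

Fix a scheme of width $p$ and a minimal solution $M$. Every vertex $x$ of $M$ is reachable from a non-sink of $H$. Define its *level* by

$$\ell(x)=\max\{j:r_j\text{ reaches }x\text{ in }M\}.$$

Levels never decrease along edges. If $\ell(x)=j$, then every $r_j\to x$ path lies entirely in level $j$.

A demand $st$ is *tracked* if $st\in K$ or $s\not\le_Kr_{\ell(t)}$. A tracked demand $st$ is *active at $j$* if $st\in K$ or $\ell(s)\le j\le\ell(t)$. An active demand $r_it\in L$ is open at $j$, because $i\le\ell(r_i)\le j$ and we can take $j'=\ell(t)$. Therefore **at most $p$ demands are active at each level**.

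A *path system* consists of the following paths in $M$, for each tracked demand $e$:

- an $s_e\to t_e$ path $P_e$;
- for every level $j$ met by $P_e$, a possibly trivial path $P_{e,j}$ from $r_j$ to the first vertex of $P_e$ in level $j$.

Choose a path system whose union has the fewest edges. The *core* $N$ is this union together with all vertices $r_j$ that satisfy $\ell(r_j)=j$. Every vertex $x$ of $N$ is reachable from $r_{\ell(x)}$ in $N$.

For each $x\in V(M)\setminus V(N)$, choose the last edge of a shortest $r_{\ell(x)}\to x$ path in $M$. These edges form a forest $F$ of out-trees. Each tree lies in one level and meets $N$ exactly in its root.

**Lemma 9.** $M=N\cup F$.

*Proof.* The digraph $N\cup F$ satisfies all tracked demands, including all of $K$. In it, every vertex $x$ is reachable from $r_{\ell(x)}$. An untracked demand $st$ has $s\le_Kr_{\ell(t)}$, so it is satisfied too. The lemma follows from the minimality of $M$. ∎

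Let $C$ be a strong component of $N$. It lies in one level, say $j$. If $r_j\in V(C)$, put $\rho_C=r_j$. Otherwise let $\rho_C$ be the head of an edge of $N$ that enters $C$ from a vertex of level $j$. Such an edge exists because $r_j$ reaches $C$ in $N$.

Each path of the system that meets $C$ does so in a subpath. Let $X_C$ consist of $\rho_C$ and the ends of these subpaths. We claim that

$$|X_C|\le3p.$$

Only paths $P_e$ and $P_{e,j}$ with $e$ active at $j$ can meet $C$. If both meet $C$, then the last vertex of $P_{e,j}$ lies in $C$ and is the first vertex of $P_e$ in $C$. So each $e$ contributes at most three ends. If any path meets $C$, then $\rho_C$ is one of these ends. If none does, then $C=\{r_j\}$. This proves the claim.

No proper strongly connected subgraph of $C$ contains $X_C$. Otherwise we could reroute all the subpaths inside that subgraph, keeping their ends, and obtain a path system with fewer edges. So Lemma 8 gives trees $I_C$ and $O_C$ rooted at $\rho_C$, and an ordering of $E(C)$.

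Order the strong components of $N$ topologically, with nondecreasing levels. The *block* of $C$ lists first the edges of $N$ entering $C$, and then $E(C)$ in the order from Lemma 8. Concatenating the blocks gives an ordering $e_1,\dots,e_m$ of $E(N)$.

Call a vertex $x$ *reached at time $i$* if $x=r_{\ell(x)}$, or if one of $e_1,\dots,e_i$ enters $x$ from a vertex of the same level.

**Lemma 10.**

(a) Every bag of this ordering has size at most $20p$.

(b) All vertices of a component $C$ are reached by the end of its block.

(c) If both ends of $e_i$ have the same level, its tail is reached at time $i-1$.

*Proof.* (a) Let $e_i$ be in the block of $C$, and let $j$ be the level of $C$. No vertex of a later component lies in $B_i$.

A vertex of $B_i$ in an earlier component is the tail of an edge going to $C$ or to a later component. That edge lies on $P_e$ or $P_{e,j}$ for some $e$ active at $j$, and each of these paths has at most one such edge. This accounts for at most $2p$ vertices.

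Vertices of $V(C)\setminus X_C$ are incident in $N$ only with edges of $C$. By Lemma 8(iii), $|B_i\cap V(C)|\le|X_C|+5|X_C|\le18p$.

(b) The vertex $\rho_C$ is reached once the entering edges have been listed. Every other vertex of $C$ is the head of an edge of $C$.

(c) For an edge between components, apply (b) to the component of its tail. For an edge inside $C$, use Lemma 8(i) and the fact that $\rho_C$ is already reached. ∎

*Proof of Theorem 1.* By Lemma 10(a), $N$ has treewidth at most $20p$. By Lemma 9, $M$ is obtained from $N$ by attaching trees at single vertices, so the same bound holds for $M$. Lemma 6 now gives (a). Lemma 7, applied to $H^\circ$ or its reverse, gives (b). ∎

## 4. Reduction to Directed Steiner Tree

We prove Theorem 2. Replace $H$ by $H^\circ$ and, if necessary, reverse $G$ and $H$, so that $\kappa(H)=\kappa^+(H)$. Use the scheme of Lemma 7, whose width is $p\le18\kappa(H)$.

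### Construction

A *state* is a set of at most $43p$ ordered pairs of vertices of $G$. For a set $S$ of pairs, write $S\vdash(x,y)$ if $x$ reaches $y$ in the digraph $(V(G),S)$.

The vertices of the DST instance are the states, a terminal $z_0$, and a terminal $z_t$ for each sink $t$ of $H$. The root is the empty state. There are three kinds of edges.

- For $e\in E(G)$, there is a *move* $S\to S'$ with label $e$ if $S\cup\{e\}\vdash(x,y)$ for all $(x,y)\in S'$. Its cost is the cost of $e$.
- There is an edge $S\to z_0$ of cost zero if $S\vdash(s,t)$ for all $st\in K$.
- There is an edge $S\to z_t$ of cost zero if $S\cup K\vdash(s,t)$ for all demands $st$ entering $t$.

Loops and all but the cheapest of parallel moves can be discarded. There are at most $k$ terminals and at most $(n^2+1)^{43p}$ states. The construction takes time $n^{O(p)}$.

### From a Steiner tree to a network

Take an out-tree from the root that contains all terminals, and let $A\subseteq E(G)$ be the set of labels of its moves. By induction from the root, $A$ contains an $x\to y$ path for every pair $(x,y)$ in every state of the tree.

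The edge into $z_0$ shows that $A$ satisfies $K$. The edges into the terminals $z_t$ then show that $A$ satisfies $L$. The cost of $A$ is at most the cost of the tree.

### From a network to a Steiner tree

Let $M\subseteq G$ be a minimal solution of optimum cost. We use the notation of Section 3. Let $j_i$ be the level of the head of $e_i$, so that $j_1\le\dots\le j_m$.

For each tracked demand $e$, turn $P_e$ into a walk $W_e$ as follows. Whenever $P_e$ meets a strong component $C$ of $N$ in an $x\to y$ subpath, replace that subpath by the $x\to\rho_C$ path in $I_C$ followed by the $\rho_C\to y$ path in $O_C$.

An *$i$-piece* of $W_e$ is a maximal subwalk that has at least one edge and uses only $e_1,\dots,e_i$. Put $S_0=\emptyset$. For $1\le i\le m$, let $S_i$ consist of:

1. the pair (first vertex, last vertex) of each $i$-piece of each walk $W_e$ with $e$ active at $j_i$;
2. the pair $(r_{\ell(x)},x)$ for each vertex $x$ reached at time $i$ that lies in $B_i$ or is the head of a demand active at $j_i$.

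**Each $S_i$ is a state.** There are at most $21p$ pairs of type 2. To count the pairs of type 1, let $e_i$ be in the block of $C$, and call $e_1,\dots,e_i$ *listed*.

A walk $W_e$ first uses edges of earlier blocks, which are all listed. If it meets $C$, it next uses at most one edge entering $C$, then a path in $I_C$, then a path in $O_C$. Its remaining edges belong to later blocks and are unlisted. If any edge of $C$ is listed, so is the entering edge. By Lemma 8(ii), the listed edges of the path in $O_C$ form an initial segment of that path.

Set aside at most two pieces of $W_e$: the piece at its start, and the piece containing the visit to $\rho_C$ between the two tree paths. Any other piece lies inside the path in $I_C$, and is preceded and followed there by unlisted edges. Its first vertex therefore lies in $B_i$. That vertex determines the piece independently of $e$: follow $I_C$ up to the first unlisted edge.

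So there are at most $2p+20p$ pairs of type 1, and $|S_i|\le43p$.

**There is a move $S_{i-1}\to S_i$ with label $e_i$.** We use the following observation, which is immediate from the definition of active.

(∗) If $i\ge2$, the demand $e$ is active at $j_i$, and $\ell(s_e)\le j_{i-1}$, then $e$ is active at $j_{i-1}$.

Let $e$ be active at $j_i$. Each $i$-piece of $W_e$ is a concatenation of $(i-1)$-pieces and copies of $e_i$. If $W_e$ has any $(i-1)$-piece, then $\ell(s_e)\le j_{i-1}$. By (∗), the pairs of all its $(i-1)$-pieces then lie in $S_{i-1}$. This handles type 1.

For type 2, first suppose that $x$ is already reached at time $i-1$. If $x=r_{\ell(x)}$, the pair is trivial. Otherwise $x$ is the head of an edge before $e_i$. If $x\in B_i$, it follows that $x\in B_{i-1}$. If $x=t_e$ with $e$ active at $j_i$, then $\ell(s_e)\le\ell(x)\le j_{i-1}$, and (∗) applies. In every case, $S_{i-1}\vdash(r_{\ell(x)},x)$.

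If $x$ is first reached at time $i$, then $e_i=yx$ with $\ell(y)=\ell(x)$. The vertex $y$ lies in $B_i$ and, by Lemma 10(c), is reached at time $i-1$. The previous case gives $S_{i-1}\vdash(r_{\ell(x)},y)$, and adding $e_i$ gives the required pair.

**The forest.** For each $x\in V(M)$ we choose a state $S(x)$ with $S(x)\vdash(r_{\ell(x)},x)$. For $x\in V(N)$, take $S_i$, where $i\ge0$ is the first time at which $x$ is reached. For the other vertices, take $\{(r_{\ell(x)},x)\}$.

Each edge $yx$ of $F$ labels a move $S(y)\to S(x)$. These moves and the moves $S_{i-1}\to S_i$ use each edge of $M$ once. They make all the states $S_i$ and $S(x)$ reachable from the root, at total cost at most that of $M$.

**The terminals.** Since $K\subseteq S_m$, there is an edge $S_m\to z_0$.

Let $t$ be a sink of $H$ and put $j=\ell(t)$. Every untracked demand $st$ satisfies $s\le_Kr_j$. So if no tracked demand enters $t$, there is an edge $S(t)\to z_t$.

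Otherwise some edge of $N$ enters $t$. Let $i$ be the last index with $j_i=j$. All tracked demands entering $t$ are active at $j$, and their walks use only $e_1,\dots,e_i$. By Lemma 10(b), $t$ is reached at time $i$. Hence $S_i$ contains these demands and the pair $(r_j,t)$, and there is an edge $S_i\to z_t$.

All terminals are thus reached at no further cost. This proves Theorem 2. ∎

## 5. Lower bounds

### Proof of Theorem 4

We need a standard fact.

**Fact.** A graph of average degree at least $48m$ contains a subdivision of every graph with $m$ edges and no isolated vertices.

Indeed, average degree at least $4x$ forces an $x$-connected subgraph (Mader [12]), so there is a $12m$-connected subgraph. In it, choose the at most $2m$ branch vertices. Then choose $2m$ further distinct vertices, one neighbour of the appropriate branch vertex for each end of each edge. Deleting the branch vertices leaves a $10m$-connected graph. In such a graph, any $m$ disjoint pairs of vertices can be joined by disjoint paths (Thomas and Wollan [15]).

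We may assume that $H$ is reduced. To see this, choose the demands of $H^\circ$ between components from those of $H$. This raises the density by at most one and preserves the height. After reversing if necessary, we may also assume that the number $a$ of non-sinks is at most the number of non-sources. We drop the subscript $H$ from $K$, $L$, Γ and $d$.

Replacing vertices by paths shows that every graph is a minor of a graph of maximum degree at most three with at most three times as many edges. So let $Q$ have maximum degree at most three, $m\ge1$ edges and no isolated vertices. Suppose that **$Q$ is not a minor of any minimal solution of $H$**. It suffices to prove that $1+|K|+d$ is $O(\alpha m)$, $O(m^2)$ and $O(h^2m)$.

**Step 1: $a\le5m$.**

Suppose that $a\ge2m+4$. Fix one outgoing demand at each non-sink and one incoming demand at each non-source.

For each edge $g$ of $Q$, choose a non-sink $u_g$ and a non-source $v_g$, with all chosen vertices distinct. We require that $u_gv_g$ is neither the fixed outgoing demand of $u_g$ nor the fixed incoming demand of $v_g$. This can be done greedily: three unused non-sinks and three other unused non-sources are always available, and at most six of the nine pairs are excluded.

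Build a digraph as follows.

- Replace each edge $g=yy'$ of $Q$ by a directed path $y\to x_g\to y'$.
- Join $x_g$ in both directions to $u_g$ and to $v_g$.
- Join a new vertex in both directions to all vertices of $Q$ and to all remaining terminals.

This digraph is strongly connected, so it is a solution. Each set $\{x_g,u_g,v_g\}$ is entered by some demand and left by some demand. Its only entering edge is $yx_g$, and its only leaving edge is $x_gy'$. So a minimal solution inside this digraph contains a subdivision of $Q$, a contradiction. Hence $a\le2m+3\le5m$.

**Step 2: admissible graphs are sparse.**

Call a graph Δ on a nonempty set $S$ of demands *admissible* if:

(A1) $t_e\not\le s_f$ for all $e,f\in S$;

(A2) whenever $e$ and $f$ are adjacent, no $g\in S$ satisfies both $s_g\le s_e$ and $t_f\le t_g$;

(A3) demands with the same tail have the same neighbours.

*Claim: every admissible graph has average degree less than $164m$.*

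Suppose not. Partition the demands with each given tail into triples, discarding at most $2a$ demands in total. This lowers the average degree by at most $4a\le20m$. By (A3), what remains is obtained from a graph on the triples by tripling every vertex. That graph has average degree at least $48m$, so it contains a subdivision $J$ of $Q$.

We modify $H$. For each triple $T\in V(J)$, add a vertex $y_T$ and an edge from the common tail of $T$ to $y_T$. For each edge $TT'$ of $J$, pick *partners* $e\in T$ and $f\in T'$. Since $J$ has maximum degree at most three, no demand need be picked twice. Delete $e$ and $f$, and add a new vertex $z$ with the edges

$$y_Tz,\quad y_{T'}z,\quad zt_e,\quad zt_f.$$

The resulting digraph $D$ is a solution of $H$. A path in $D$ between terminals consists of undeleted edges of $H$ and of *detours* $s_e\to y_T\to z\to t_f$. Here $e\in T$ is a demand picked for $z$, and $f$ is $e$ or its partner.

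Consider an $s_g\to t_g$ path in $D$ for a picked demand $g$. It uses at least one detour because $H$ is reduced, and at most one by (A1). Let this detour go from $s_e$ to $t_f$. Then $H-g$ contains paths $s_g\to s_e$ and $t_f\to t_g$. By (A2), $f=e$. Since $H-g$ has no $s_g\to t_g$ path, $e=g$.

So every picked demand must use its own detour. A minimal solution inside $D$ therefore contains all the edges $y_Tz$. They form a subdivision of $J$, a contradiction. This proves the claim.

**Step 3: the bounds $O(\alpha m)$ and $O(m^2)$.**

Both ends of a demand in $K$ are non-sinks, so $|K|\le\alpha a$.

Suppose that $x$ sinks have in-degree greater than $2\alpha$, and that $y$ demands enter them. Then $2\alpha x\le y\le\alpha(a+x)$, so $y\le2\alpha a$.

Put $d_0=d-2\alpha a-2\alpha$. We may assume $d_0>0$, since otherwise $d=O(\alpha m)$ already. Take a subgraph of Γ of minimum degree $d$. Delete from it these $y$ demands, and delete all edges joining two demands with the same head. The remaining graph $\Gamma_0$ is nonempty and has minimum degree at least $d_0$.

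Independently for each sink, select at most one of its demands in $\Gamma_0$, each with probability $\pi=1/(2\alpha)$. Every vertex of $\Gamma_0$ survives with probability π, and every edge with probability $\pi^2$. So for some nonempty outcome $S$, the graph $\Gamma[S]$ has average degree at least $\pi d_0$.

This graph is admissible. Condition (A1) holds because the heads are sinks, and (A3) holds by the definition of Γ. For (A2), the relation $t_f\le t_g$ forces $g=f$, and $s_f\not\le s_e$ when $e$ and $f$ are adjacent.

Step 2 gives $d_0<328\alpha m$. Thus $1+|K|+d=O(\alpha m)$. Every in-degree in $H$ is at most $a$, so $\alpha\le a\le5m$, and the bound $O(m^2)$ follows.

**Step 4: the bound $O(h^2m)$.**

Put $b=333m$. Call a set $S$ of demands *flat* if it satisfies (A1) and any two of its heads in different strong components are incomparable.

*Claim: a flat set has no subsets $S_1,S_2$ of size at least $b$ such that every tail of $S_1$ is incomparable with every tail of $S_2$.*

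Suppose it does. By (A1), its demands join different strong components. Since $H$ is reduced, at most $a$ of them enter any one component. We can therefore split the components into two groups, each entered by at least $(|S_1|-a)/2\ge164m$ demands of $S_1$.

One group is entered by at least half of $S_2$. Keep these demands of $S_2$, and keep the demands of $S_1$ that enter the other group. The complete bipartite graph between the two kept sets is admissible. In particular, (A2) holds because $s_g\le s_e$ puts $g$ on the side of $e$, whereas $t_f\le t_g$ puts it on the side of $f$. Its minimum degree is at least $164m$, contradicting Step 2. This proves the claim.

The *rank* of a vertex is the largest number of strong components met by a path ending at it. Different components of equal rank are incomparable. The claim has the following consequence.

(†) If all tails of a flat set have the same rank, and each component contains the tails of at most $b$ of its demands, then the set has fewer than $3b$ demands.

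Otherwise, collect tail components until they account for at least $b$ demands. They then account for fewer than $2b$, so at least $b$ demands remain, contradicting the claim.

For ranks $i<j$, the demands of $K$ from rank $i$ to rank $j$ form a flat set. At most $a\le b$ of them leave any one component, since their heads are non-sinks in different components. Also, at most $a$ demands lie inside components. By (†),

$$|K|\le a+3bh^2.$$

The set $L$ is flat. Call a component *heavy* if it contains the tails of at least $b$ demands of $L$. By the claim, any two heavy components are comparable. So the demands of $L$ whose tails lie in the other components form a vertex cover of Γ. Applying (†) to each rank gives $d\le3bh$.

Hence $1+|K|+d=O(h^2m)$, which completes the proof of Theorem 4. ∎

### Proof of Proposition 5

Let $Q$ be a minor of the minimal solution $M$. Given an instance of CSP($Q$) with domain $[q]$, we first form an equisatisfiable instance on $M$. Put equality constraints on the edges inside branch sets. Put each original constraint on one edge between the corresponding branch sets. Allow all pairs on the remaining edges.

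Construct $G$ as follows.

- For $x\in V(M)$ and $i\in[q]$, add an edge $x_i^-x_i^+$ of cost one.
- For $xy\in E(M)$ and each allowed pair $(i,j)$, add an edge $x_i^+y_j^-$ of cost zero.
- For each terminal $t$, add a vertex $t$ with edges $tt_i^-$ and $t_i^+t$ of cost zero, for all $i\in[q]$.

For fixed $M$, this digraph has $O(q)$ vertices and can be built in time $O(q^2)$.

A satisfying assignment gives a solution of cost $|V(M)|$: take the unit edges corresponding to the assigned values, together with all edges of cost zero.

Conversely, take a solution of cost at most $|V(M)|$, and fix one path in it for each demand. These paths project to walks in $M$ that satisfy all demands. Since $M$ is minimal, every edge $xy$ of $M$ is the image of an edge $x_i^+y_j^-$ on one of the paths. On that path, this edge is preceded by $x_i^-x_i^+$ and followed by $y_j^-y_j^+$.

As $M$ has no isolated vertices, the solution contains a unit edge for every vertex of $M$. By the cost bound it contains exactly one for each. These edges define an assignment, and the preceding paragraph shows that it satisfies every constraint. ∎
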